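\documentclass[12pt]{article}

\usepackage[margin = 2.90cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\title{Small codes via the trace of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among any $2r+k$ unit vectors in $\R^r$, some two have inner product at least $\big((\frac{8}{27}k+1)^{1/3}-1\big)/(2r+k)$. This theorem of Balla answered a question of Bukh and Cox and settled a conjecture of Tiet\"av\"ainen on binary codes. In this note, we deduce it in a few lines from the fact that the cube of a matrix with nonnegative entries has nonnegative trace, adapting an eigenvalue argument from the study of almost-equidistant sets. The proof also improves the constant $8/27$ to $2$.
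\end{abstract}

\section{Introduction}

Write $\N$ for the set of positive integers and $S^{r-1}$ for the set of unit vectors in $\R^r$. The problem of spreading $n$ points on a sphere as far apart as possible asks for the value of
\[
\rho(r, n) = \min_{v_1, \ldots, v_{n} \in S^{r-1}} \max_{i \neq j} \inprod{v_i}{v_j}.
\]
For $n \leq 2r$ the answer goes back to Rankin \cite{R55}. Just beyond this range, Bukh and Cox \cite{BC20} gave a construction showing that $\rho(r,2r+k) = O(\sqrt{k}/r)$ for $r$ large in terms of $k$, while the lower bound they obtained from linear programming was only of order $k/r^2$. Balla \cite[Theorem 1]{B23} found the right order of magnitude for fixed $k$ by proving that
\begin{equation} \label{eq_balla}
\rho(r, 2r + k) \geq \frac{ \left( \frac{8}{27}k + 1 \right)^{1/3} - 1}{2r+k} \qquad \text{for all } k, r \in \N.
\end{equation}
Our purpose is to give a simpler proof of \eqref{eq_balla}, which yields the following stronger inequality.

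\begin{theorem} \label{main}
If $k, r \in \N$, then $\rho(r, 2r + k) \geq \frac{ (2k + 1)^{1/3} - 1}{2r+k}$.
\end{theorem}

The applications in \cite{B23} carry over, and we record two of them with explicit error terms. A \emph{spherical $[-1,\alpha]$-code} is a set of unit vectors in which distinct members have inner product at most $\alpha$, and $M(r,\alpha)$ denotes the largest size of such a set in $\R^r$.

\begin{corollary} \label{cor_spherical}
If $r \in \N$ and $\alpha \geq 0$ satisfy $(1+3\alpha r)^3 \leq 2r$, then
\[
2r \leq M(r,\alpha) \leq 2r + \frac{(1+3\alpha r)^3 - 1}{2}.
\]
In particular, $M(r,\alpha) = (2+o(1))r$ whenever $0 \leq \alpha = o(r^{-2/3})$.
\end{corollary}

For the second application, let $A_q(r,s)$ be the largest number of words in $[q]^r$ with pairwise Hamming distances at least $s$. Tiet\"av\"ainen's conjecture \cite{T80}, proved in \cite{B23}, asserts that $A_2(r, r/2-j)$ is at most linear in $r$ for $j = o(r^{1/3})$. It follows from the case $q=2$ of the next bound.

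\begin{corollary} \label{q-ary}
Let $q, r, s \in \N$ with $q \geq 2$, and put $j = (1-1/q)r - s$. If $j \geq 0$ and $(1+3qj)^3 \leq 2(q-1)r$, then
\[
A_q(r,s) \leq 2(q-1)r + \frac{(1+3qj)^3 - 1}{2}.
\]
\end{corollary}

\begin{remark}
As Balla observed, the binary codes of Sidel'nikov \cite{S71} show that a bound of the form \eqref{eq_balla} has the correct order when $k = \Theta(r)$, and that the exponent $-2/3$ in Corollary~\ref{cor_spherical} cannot be increased.
\end{remark}

The only earlier proof of \eqref{eq_balla} that we know of is the original one. It compares the rank of the Gram matrix $G$ with $\tr(G^2)$, and its main work lies in controlling the negative entries of $G$. One lemma bounds the squares of the negative entries of a row in terms of their sum, and another bounds the second moment of these sums by means of a truncated test vector. Our proof needs no estimate on the negative entries. If $\alpha \geq 0$ bounds the inner products and $J$ is the all-ones matrix, then $I + \alpha J - G$ has nonnegative entries, so its cube has nonnegative trace. Written in terms of eigenvalues, this single inequality gives Theorem~\ref{main}.

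The eigenvalue computation comes from work on \emph{almost-equidistant sets}, in which any three points include two at unit distance. For such sets, the cube of a suitably shifted Gram matrix has trace exactly zero. This was exploited by Rosenfeld \cite{R91} and by Bezdek and L\'angi \cite{BL99}, whose tangent line estimate for $x^3$ we use below in a shifted form. The closest argument to ours is that of Polyanskii \cite[Section 5]{P19}, who combined these ideas with a bound on one exceptional eigenvalue to treat almost-equidistant sets in a ball of radius $1/\sqrt{2} + cr^{-2/3}$. Our observation is that this computation only requires the trace to be nonnegative, which holds for every spherical code. For $\alpha = 0$, the nonnegativity of $I - G$ was used by Nasz\'odi and Polyanskii \cite{NP19}, together with the Perron--Frobenius theorem, to reprove Rankin's bound $M(r,0) \leq 2r$.

\section{Proofs}

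We begin with the eigenvalue estimate.

\begin{lemma} \label{cubic}
Let $P, Q$ be real symmetric positive semidefinite $n \times n$ matrices with $\rk(P) \leq 1$ and $\rk(Q) \leq r$. If $H = P - Q$ and $t = \tr(P)$, then
\[
\tr(H^3 + 3H^2) \leq t^3 + 3t^2 + 4r.
\]
\end{lemma}

\begin{proof}
The form $\inprod{Hx}{x}$ is nonnegative on $\ker Q$, a subspace of codimension at most $r$, so $H$ has at most $r$ negative eigenvalues, counted with multiplicity. Likewise, the form is nonpositive on $\ker P$, so $H$ has at most one positive eigenvalue. This eigenvalue is at most $t$, because $\inprod{Hx}{x} \leq \inprod{Px}{x} \leq t \|x\|^2$.

Now sum $\lambda^3 + 3\lambda^2$ over the eigenvalues $\lambda$ of $H$. The positive eigenvalue, if there is one, contributes at most $t^3 + 3t^2$, and each negative eigenvalue contributes
\[
\lambda^3 + 3\lambda^2 = 4 - (1-\lambda)(\lambda+2)^2 \leq 4. \qedhere
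\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n = 2r+k$ and $\alpha = \max(\rho(r,n), 0)$, and choose $v_1, \ldots, v_n \in S^{r-1}$ with $\inprod{v_i}{v_j} \leq \alpha$ for all $i \neq j$. Their Gram matrix $G = (\inprod{v_i}{v_j})_{i,j}$ is positive semidefinite of rank at most $r$. Let $H = \alpha J - G$ and $t = \tr(\alpha J) = \alpha n$, so that $\tr(H) = t - n$. Every entry of $I + H$ is nonnegative, and hence Lemma~\ref{cubic} gives
\begin{align*}
0 \leq \tr\left((I+H)^3\right) &= n + 3(t-n) + \tr(H^3 + 3H^2) \\
&\leq t^3 + 3t^2 + 3t + 4r - 2n = (1+t)^3 - (2k+1).
\end{align*}
Thus $\alpha n \geq (2k+1)^{1/3} - 1$. In particular $\alpha > 0$, so $\alpha = \rho(r,n)$ and the theorem follows.
\end{proof}

It remains to deduce the two corollaries, for which we follow \cite{B23}.

\begin{proof}[Proof of Corollary~\ref{cor_spherical}]
The standard basis vectors and their negatives give the lower bound. For the upper bound, consider a spherical $[-1,\alpha]$-code of size $n > 2r$ in $\R^r$. If $n \geq 3r$, then Theorem~\ref{main} applied to $3r$ of its vectors gives $2r+1 \leq (1+3\alpha r)^3$, contrary to our assumption. Hence $n < 3r$, and Theorem~\ref{main} applied to the whole code gives
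\[
2(n-2r) + 1 \leq (1+\alpha n)^3 \leq (1+3\alpha r)^3.
\]
The last assertion holds because $(1+3\alpha r)^3 = o(r)$ when $\alpha = o(r^{-2/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{q-ary}]
Take a regular simplex $u_1, \ldots, u_q \in S^{q-2}$, whose distinct vertices have inner product $-1/(q-1)$, and send each word $x \in [q]^r$ to the unit vector $r^{-1/2}(u_{x_1}, \ldots, u_{x_r}) \in \R^{(q-1)r}$. Two words at Hamming distance $d \geq s$ are sent to distinct vectors with inner product
\[
1 - \frac{qd}{(q-1)r} \leq \frac{qj}{(q-1)r}.
\]
Now apply Corollary~\ref{cor_spherical} in dimension $(q-1)r$ with $\alpha = \frac{qj}{(q-1)r}$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{main} loses a little on the diagonal of $I+H$. If $\alpha = \rho(r,n) < 1$, we may use $I + H/(1-\alpha)$ instead, which has nonnegative entries and zero diagonal. Since $H/(1-\alpha)$ has trace $-n$, the same computation gives
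\[
2k \leq \tau^3 + 3\tau^2, \qquad \text{where } \tau = \frac{\alpha n}{1-\alpha}.
\]
For $k = 1$ this says that $\tau \geq \sqrt{3} - 1$. Hence $(2r+1)\rho(r,2r+1) > 0.73$ for large $r$, whereas \eqref{eq_balla} gives about $0.09$.

The cube of $I + H/(1-\alpha)$ has trace zero precisely when any three of the vectors include two with inner product $\alpha$. This happens for the spherical codes attached to triangle-free strongly regular graphs. Cohn, de Laat, and Leijenhorst \cite{CLL24} used semidefinite programming to show that all known codes of this kind are optimal, and a revised version of their paper announces a direct proof as well. We have not seen that proof, and it may share ideas with the argument given here.

Finally, Balla \cite{B23} conjectured that $r \cdot \rho(r,2r+k)$ has order $k^{1/3}$ when $r$ is large in terms of $k$. Theorem~\ref{main} improves only the constant in the lower bound, so it does not decide between this and the order $k^{1/2}$ given by the construction of Bukh and Cox.

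\end{document}
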